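\documentclass[final,1p,times]{elsarticle}

\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{frontmatter}
\title{Optimal hypotheses and convergence rates for the mean field heat flow on a finite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a connected finite graph we study the flow
$$\p_t\phi(u)=\Delta u-Q+\rho\frac{he^u}{\int_Vhe^ud\mu},\qquad \int_VQd\mu=\rho.$$
For $h\equiv1$, Lin and Yang (Calc. Var., 2021) proved global existence and convergence under
smoothness and growth conditions on $\phi$. We show that, among continuous functions $\phi$, this
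conclusion holds exactly for the strictly increasing ones. For such $\phi$ and arbitrary $\rho$ and $h$,
every global solution converges, and we find all pairs $(\rho,h)$ for which every solution is global.
If $\phi$ is $C^1$ and $\phi'>0$, the convergence is exponential for all but finitely many $\rho$, and it
always has an algebraic rate depending only on the number of vertices. Every rate $t^{-1/k}$,
$k=1,2,\dots$, occurs, on a graph with about $\sqrt{8k}$ vertices. The main new ingredient is that the
mean field equation has only finitely many solutions up to constants, which we deduce from Ax's
transcendence theorem.
\end{abstract}

\begin{keyword}
Heat flow on graph\sep mean field equation\sep rate of convergence\sep Ax--Schanuel theorem
\MSC[2020] 35R02\sep 34D05
\end{keyword}
\end{frontmatter}

\section{Introduction}

On a closed Riemann surface $(\Sigma,g)$, the mean field equation
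$$-\Delta_gu+Q=\rho\frac{he^u}{\int_\Sigma he^udv_g},\qquad \int_\Sigma Qdv_g=\rho,$$
goes back to the problem of prescribing Gaussian curvature \cite{KW}. Its solvability depends on the
position of $\rho$ relative to $8\pi\mathbb{N}$; see \cite{DJLW,CL}. Cast\'eras \cite{Cas} approached it by a
gradient flow with time derivative $\p_te^u$. Li--Zhu \cite{LZ} and Sun--Zhu \cite{SZ} treated such flows at
$\rho=8\pi$.

We consider the discrete problem. Let $G=(V,E)$ be a connected finite graph with $\ell$ vertices,
symmetric edge weights $w_{xy}>0$ and a measure $\mu:V\to(0,+\infty)$. For $u:V\to\R$ put
$$\Delta u(x)=\frac1{\mu(x)}\sum_{y\sim x}w_{xy}(u(y)-u(x)),\qquad \int_Vud\mu=\sum_{x\in V}\mu(x)u(x),$$
$$\int_V|\nabla u|^2d\mu=\sum_{xy\in E}w_{xy}(u(y)-u(x))^2.$$
We write $|V|=\int_Vd\mu$, $\|u\|=\max_V|u|$ and $\osc u=\max_Vu-\min_Vu$. Throughout, $\rho\in\R$, the
function $Q$ satisfies $\int_VQd\mu=\rho$, and $h:V\to\R$ is positive somewhere. The mean field equation
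on $G$ is
\begin{equation}\label{MF}
\M(u):=\Delta u-Q+\rho\frac{he^u}{\int_Vhe^ud\mu}=0,\qquad
u\in\Omega:=\Big\{u:\int_Vhe^ud\mu>0\Big\}.
\end{equation}
The signs chosen here are no restriction, because $\M$ is unchanged when $h$ is replaced by $-h$.
If $\rho=0$, then $h$ plays no role and we take $h\equiv1$. Given a continuous $\phi:\R\to\R$, the
associated heat flow is
\begin{equation}\label{flow}
\begin{cases}\p_t\phi(u)=\M(u),\\ u(\cdot,0)=u_0\in\Omega.\end{cases}
\end{equation}
A \emph{solution} is a continuous curve $t\mapsto u(t)=u(\cdot,t)\in\Omega$ such that $\phi(u)$ is $C^1$ in $t$ and
(\ref{flow}) holds. It is \emph{maximal} if it cannot be extended forward in time, and \emph{global} if it is
defined on $[0,+\infty)$. The energy of the flow is
$$J_\rho(u)=\frac12\int_V|\nabla u|^2d\mu+\int_VQud\mu-\rho\log\int_Vhe^ud\mu .$$
Both $\M$ and $J_\rho$ are invariant under adding constants to $u$.

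This flow was introduced by Lin--Yang \cite{LY} for $h\equiv1$. They proved that it has a unique global
solution, which converges to a solution of (\ref{MF}), provided that
\begin{equation}\label{old}
\phi\in C^1(\R),\qquad \phi'>0,\qquad \lim_{s\to-\infty}\phi(s)=0,\qquad \inf_{s\geq0}\phi'(s)>0.
\end{equation}
Their theorem gives no rate. Later Liu--Zhang \cite{LiuZhang} treated a flow with a sign-changing
prescribed function, and Liu \cite{Liu} treated fractional versions. Our first result removes all of
(\ref{old}) except monotonicity, and covers every $\rho$ and $h$.

\begin{theorem}\label{thm1}
Let $\phi:\R\to\R$ be continuous and strictly increasing.\\
$(i)$ For every $u_0\in\Omega$, the flow (\ref{flow}) has a maximal solution. It is unique if $\phi^{-1}$ is
locally Lipschitz. If a maximal solution has a finite life span $T$, then
$\int_Vhe^ud\mu/\int_Ve^ud\mu\to0$ as $t\to T$.\\
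$(ii)$ Up to additive constants, (\ref{MF}) has finitely many solutions, and their number is bounded in
terms of $\ell$. Every global solution of (\ref{flow}) converges, as $t\to+\infty$, to a solution $u_\infty$ of
(\ref{MF}).\\
$(iii)$ If $\rho\geq0$ or $h\geq0$, then every maximal solution is global. In the remaining case, where
$\rho<0$ and $h$ changes sign, there is $u_0\in\Omega$ from which no global solution starts.
\end{theorem}

The hypothesis on $\phi$ is necessary as well as sufficient.

\begin{corollary}\label{cor}
Let $h\equiv1$ and let $\phi$ be continuous. The following are equivalent.\\
$(a)$ The function $\phi$ is strictly increasing.\\
$(b)$ For all $G$, $\rho$, $Q$ and $u_0$, the flow (\ref{flow}) has a global solution, and every global
solution converges to a solution of (\ref{MF}).
\end{corollary}

New examples include $\phi(s)=s$, $\phi(s)=\arctan s$, $\phi(s)=|s|^{p-1}s$ with $p>0$, and strictly
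increasing singular functions. Uniqueness can fail in this generality. Take two vertices with
$\mu\equiv1$, $w=1$, $h\equiv1$, $Q\equiv\rho/2$ and $\phi(s)=s^3$. For $u=(s,-s)$ the flow reads
$(s^3)'=-2s+\frac\rho2\tanh s$, which has nonzero solutions with $s(0)=0$ when $\rho>4$.
Theorem \ref{thm1} applies to all of them.

Next we turn to the rate of convergence. To vary $\rho$, we write $Q=Q_0+\rho Q_1$ with
\begin{equation}\label{Q01}
\int_VQ_0d\mu=0,\qquad\int_VQ_1d\mu=1 .
\end{equation}
Every admissible $Q$ has this form, for instance with $Q_1\equiv1/|V|$.

\begin{theorem}\label{thm2}
Fix $G$, $h$, $Q_0$ and $Q_1$. There is a finite set $\Lambda\subset\R$, with cardinality bounded in terms of
$\ell$, that has the following property. Let $\phi\in C^1(\R)$ satisfy $\phi'>0$, and let $u$ be a global
solution of (\ref{flow}) with $Q=Q_0+\rho Q_1$. Then there are constants $C,c>0$ such that\\
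$(i)$ if $\rho\notin\Lambda$, then $\|u(t)-u_\infty\|\leq Ce^{-ct}$ for all $t\geq0$;\\
$(ii)$ for any $\rho$, we have $\|u(t)-u_\infty\|\leq Ct^{-1/N_\ell}$ for all $t\geq1$, where
$N_\ell=2^{\ell(\ell-1)/2}(\ell+1)^\ell$.
\end{theorem}

The set $\Lambda$ cannot be dropped, and no algebraic rate is valid on all graphs.

\begin{theorem}\label{thm3}
Let $n$ and $k$ be positive integers with $k<n(n-1)/2$, and let $h\equiv1$. There are a connected graph
with $2n+1$ vertices, a number $\rho>0$ and a function $Q$ such that, for every smooth $\phi$ with $\phi'>0$,
some global solution of (\ref{flow}) satisfies
$$\lim_{t\to+\infty}t^{1/k}\|u(t)-u_\infty\|\in(0,+\infty).$$
\end{theorem}

Theorems \ref{thm2} and \ref{thm3} apply in particular to $\phi(s)=e^s$. They show that the best constant
that can replace $N_\ell$ is finite and, for odd $\ell$, at least $(\ell-1)(\ell-3)/8-1$. We have not
determined its order of growth.

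The convergence proof in \cite{LY} uses the method of {\L}ojasiewicz and Simon \cite{Simon}, which needs
$\phi'$ to be locally bounded above and away from zero. We keep the two quantities used in \cite{LY},
namely $\int_V\phi(u)d\mu$ and $J_\rho$, but argue differently. First, since $u$ need not be differentiable, we
prove that $J_\rho$ decreases by an argument of Sard type. Second, we show that the solutions of (\ref{MF})
are isolated modulo constants, even over $\CC$, and are nondegenerate for all but finitely many $\rho$.
Both facts come from the following theorem of Ax \cite[Theorem 3]{Ax}.

\begin{lemma}[Ax, 1971]\label{Ax}
Let $z_1,\dots,z_r$, $r\geq1$, be holomorphic functions on a disc about $0\in\CC$ that vanish at $0$ and are
linearly independent over $\mathbb{Q}$. Then the field $\CC(z_1,\dots,z_r,e^{z_1},\dots,e^{z_r})$ has
transcendence degree at least $r+1$ over $\CC$.
\end{lemma}

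\noindent Convergence then follows from LaSalle's invariance argument. The rates come from Gabrielov's
multiplicity estimate \cite{Gab}, and the slow solutions from a Lyapunov--Schmidt reduction.

For $\rho\neq0$, equation (\ref{MF}) is equivalent to a Kazdan--Warner equation. Existence, a priori bounds
and the Brouwer degree for such equations were obtained in \cite{GLY,SW}; see also \cite{HSW}. The
exceptional case in Theorem \ref{thm1}$(iii)$ is the one in which, by those works, (\ref{MF}) may have no
solution. To our knowledge, the finiteness of the solution set has not been proved before.

Below, $C$ and $c$ are positive constants that do not depend on time and may change at each occurrence.
Section \ref{s2} treats local solutions and the decrease of the energy, and Section \ref{s3} treats long time
existence. Theorem \ref{thm1} and Corollary \ref{cor} are completed in Section \ref{s4}. Theorems
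\ref{thm2} and \ref{thm3} are proved in Sections \ref{s5} and \ref{s6}.

\section{Short time existence}\label{s2}

In this section and the next two, $\phi$ is continuous and strictly increasing unless stated otherwise.
We identify functions on $V$ with points of $\R^\ell$. Then $J_\rho$ is real analytic on $\Omega$, and its partial
derivative with respect to $u(x)$ is
\begin{equation}\label{dJ}
\p_xJ_\rho(u)=-\mu(x)\M(u)(x).
\end{equation}

\begin{lemma}\label{local}
For every $u_0\in\Omega$ there is a maximal solution $u:[0,T)\to\Omega$, and it is unique if $\phi^{-1}$ is
locally Lipschitz. If a maximal solution has $T<+\infty$, then it eventually leaves every compact subset of
$\Omega$.
\end{lemma}

\begin{proof}
The map $u\mapsto y=\phi(u)$ is a homeomorphism from $\Omega$ onto an open subset of $\R^\ell$. It turns
(\ref{flow}) into the system $y'=\M(\phi^{-1}(y))$, whose right-hand side is continuous. Apply the Peano,
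Picard and extension theorems \cite[Chapter II]{Hartman}.
\end{proof}

For smooth $\phi$ with $\phi'>0$, the next lemma follows by differentiation \cite{LY}. In our setting the chain
rule is not available for part $(ii)$.

\begin{lemma}\label{mono}
Let $u:[a,b]\to\Omega$, $a<b$, solve $\p_t\phi(u)=\M(u)$.\\
$(i)$ The quantity $\int_V\phi(u(t))d\mu$ is constant.\\
$(ii)$ The energy $J_\rho(u(t))$ is nonincreasing. If it is constant, then $\M(u(t))=0$ for all $t\in[a,b]$.
\end{lemma}

\begin{proof}
Part $(i)$ holds because $\int_V\M(u)d\mu=0$. For $(ii)$, write $J=J_\rho$. If $\p_xJ(u(t_0))\neq0$, then
$\phi(u(x,\cdot))$, and hence $u(x,\cdot)$, is strictly monotone near $t_0$. By (\ref{dJ}),
\begin{equation}\label{sign}
(t-t_0)\,\p_xJ(u(t_0))\,\big(u(x,t)-u(x,t_0)\big)<0\quad\text{for $t\neq t_0$ near $t_0$.}
\end{equation}
We prove the following \emph{claim: every uncountable set $\mathcal T\subset[a,b]$ contains times $t<t'$ with
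$J(u(t'))\leq J(u(t))$, and the inequality can be taken strict if $\M(u(s))\neq0$ for all $s\in\mathcal T$.}

We may replace $\mathcal T$ by any uncountable subset. So we may assume that
$W=\{x\in V:\p_xJ(u(t))\neq0\}$ is the same for all $t\in\mathcal T$. Among the connected embedded analytic
submanifolds of $\Omega$ that contain $u(t)$ for uncountably many $t\in\mathcal T$, choose one of least dimension
and call it $X$. After shrinking $X$ and $\mathcal T$, we may assume that $X$ is a single connected chart and
that $u(\mathcal T)\subset X$.

Let $f\not\equiv0$ be analytic on $X$. Its zero set is covered by the countably many hypersurfaces
$\{\p^\gamma f=0,\ d\p^\gamma f\neq0\}$, where $\gamma$ runs over all multi-indices. By the minimality of $\dim X$,
we have $f(u(t))=0$ for only countably many $t\in\mathcal T$. This has two consequences. First, $\p_xJ\equiv0$ on
$X$ for every $x\notin W$. If $W=\emptyset$, then $J$ is constant on $X$ and the claim follows, so assume
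$W\neq\emptyset$. Second, let $\pi:X\to\R^W$ be the coordinate projection. Applying the above to a suitable minor
of $d\pi$, we see that $d\pi$ has its maximal rank at $u(t)$ for all but countably many $t\in\mathcal T$. Choose such
a time $t_0\in\mathcal T$ that is an accumulation point of $\mathcal T$.

By the rank theorem, $X$ has coordinates $(\alpha,\beta)$ near $u(t_0)$ in which $\pi$ depends only on $\alpha$ and
is an immersion in $\alpha$. On $X$ we have $dJ=\sum_{x\in W}\p_xJ\,d\pi_x$, so $J$ also depends only on $\alpha$.
Therefore, as $t\to t_0$ in $\mathcal T$,
$$J(u(t))-J(u(t_0))=\sum_{x\in W}\p_xJ(u(t_0))\big(u(x,t)-u(x,t_0)\big)+O\big(|\pi u(t)-\pi u(t_0)|^2\big).$$
By (\ref{sign}), every term of the sum has the sign of $t_0-t$. Hence the sum has modulus at least
$c|\pi u(t)-\pi u(t_0)|>0$ and dominates the error. This proves the claim.

Now suppose that $J(u(t_1))<J(u(t_2))$ for some $t_1<t_2$. For each $\lambda$ between these two values, let
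$t_\lambda$ be the first time after $t_1$ at which $J(u(t))=\lambda$. Then $t_\lambda$ is strictly increasing in
$\lambda$, so the set of all $t_\lambda$ violates the claim. Finally, if $J(u(t))$ is constant and
$\M(u(t_0))\neq0$, then a small interval containing $t_0$ violates the strict form of the claim.
\end{proof}

\section{Long time existence}\label{s3}

For $u\in\Omega$ set
$$\eta(u)=\frac{\int_Vhe^ud\mu}{\int_Ve^ud\mu}\in(0,\max_Vh].$$

\begin{proposition}\label{bounds}
Let $u:[0,T)\to\Omega$ be a solution of (\ref{flow}).\\
$(i)$ For each $\epsilon>0$, the set $\{u(t):\eta(u(t))\geq\epsilon\}$ is relatively compact in $\Omega$.\\
$(ii)$ If $\rho\geq0$ or $h\geq0$, then $\inf_t\eta(u(t))>0$.\\
$(iii)$ If $T=+\infty$, then $\limsup_{t\to+\infty}\eta(u(t))>0$.
\end{proposition}

\begin{proof}
We write $\eta=\eta(u(t))$ and proceed in three steps.

\textbf{Step 1.} \emph{Proof of $(i)$.} Since $G$ is connected, $\int_V|\nabla u|^2d\mu\geq c(\osc u)^2$. Since
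$\int_VQd\mu=\rho$, we also have
$$\Big|\int_VQud\mu-\rho\log\int_Ve^ud\mu\Big|\leq C(1+\osc u).$$
Thus the inequality $J_\rho(u(t))\leq J_\rho(u_0)$ gives
\begin{equation}\label{osc}
c(\osc u(t))^2\leq C+\rho\log\eta .
\end{equation}
By Lemma \ref{mono}$(i)$ and the strict monotonicity of $\phi$, the function $u(t)-u_0$ is neither positive
everywhere nor negative everywhere. Hence
$$\|u(t)\|\leq\|u_0\|+\osc u(t).$$
These two estimates bound $u(t)$ when $\eta\geq\epsilon$, and $(i)$ follows.

\textbf{Step 2.} \emph{Proof of $(ii)$.} If $\rho>0$, then (\ref{osc}) gives $\log\eta\geq-C$. Otherwise $\rho\leq0$
and $h\geq0$, so that $\eta\geq ce^{-\osc u(t)}$. Then (\ref{osc}) yields $(\osc u(t))^2\leq C(1+\osc u(t))$. So
$\osc u(t)$ is bounded and $\eta\geq c$.

\textbf{Step 3.} \emph{Proof of $(iii)$.} Suppose that $\eta\to0$ as $t\to+\infty$. By Step 2, $\rho<0$ and $h$
changes sign. By (\ref{osc}), $\osc u(t)\leq C\sqrt{\log(1/\eta)}$ for large $t$. For large $t$ and all $x\in V$ we
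therefore have
$$\frac{e^{u(x,t)}}{\int_Vhe^{u}d\mu}\geq\frac{e^{-\osc u(t)}}{|V|\eta}\geq\eta^{-1/2},\qquad
\|\Delta u(t)-Q\|\leq C\sqrt{\log(1/\eta)} .$$
So eventually $\p_t\phi(u)\leq-1$ where $h>0$, and $\p_t\phi(u)\geq1$ where $h<0$. Thus $u(x,t)\to-\infty$ where
$h>0$, while $u(x,t)$ is eventually increasing where $h<0$. This forces $\int_Vhe^ud\mu<0$ for large $t$, a
contradiction.
\end{proof}

\noindent\emph{Completion of the proof of $(i)$ of Theorem \ref{thm1}.} Combine Lemma \ref{local} with
Proposition \ref{bounds}$(i)$. \hfill$\Box$

\section{Convergence of the heat flow}\label{s4}

For $\rho\neq0$ and $u\in\Omega$ put
\begin{equation}\label{v}
g=(\sgn\rho)h,\qquad v(u)=u+\log|\rho|-\log\int_Vhe^ud\mu,\qquad F(v)=\Delta v-Q+ge^v .
\end{equation}
Then $\M(u)=F(v(u))$, and $v(u)$ determines $u$ up to a constant. We study the zeros of $F$ in $\CC^\ell$. Let
$S=\{x\in V:h(x)\neq0\}$. The next lemma is the key to Theorems \ref{thm1} and \ref{thm2}.

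\begin{lemma}\label{key}
Let $g=h$ or $g=-h$, and let $Q_0,Q_1$ satisfy (\ref{Q01}). Let $s\mapsto(v(s),\rho(s))\in\CC^\ell\times\CC$ be a
nonconstant holomorphic map on a disc about $0$ such that
\begin{equation}\label{family}
\Delta v-Q_0-\rho Q_1+ge^v=0 .
\end{equation}
If a polynomial $P$ on $\CC^S$ satisfies $P(e^{v(s)}|_S)=0$ for all $s$, then $P(\lambda e^{v(0)}|_S)=0$ for all
$\lambda\in\CC$.
\end{lemma}

\begin{proof}
Write $v_x(s)$ for the value of $v(s)$ at $x$, and set $a_x=v_x-v_x(0)$. Let $K$ be the field generated over
$\CC$ by the functions $e^{v_x}$, $x\in S$. Integrating (\ref{family}) gives $\rho=\int_Vge^vd\mu\in K$. Hence
$\Delta v(x)\in K$ for every $x\in V$. The kernel of $\Delta$ consists of the constants, so each difference
$v_x-v_y$ is a fixed linear combination of the values of $\Delta v$. Thus
\begin{equation}\label{diff}
a_x-a_y\in K\qquad\text{for all }x,y\in V .
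\end{equation}
If $a_x\equiv0$ for all $x\in S$, then $K=\CC$, and $v$ and $\rho$ are constant, contrary to our assumption. So
the $\mathbb{Q}$-span of $\{a_x:x\in S\}$ has a basis $a_{x_1},\dots,a_{x_r}$ with $r\geq1$ and $x_j\in S$. Choose an
integer $d\geq1$ such that, with $z_j=a_{x_j}/d$,
$$a_x=\sum_{j=1}^rm_{xj}z_j,\qquad m_{xj}\in\mathbb{Z},\quad x\in S .$$
The field $K'=\CC(e^{z_1},\dots,e^{z_r})$ contains $K$. By (\ref{diff}) it contains every $z_j-z_1$. Hence
$$\CC(z_1,\dots,z_r,e^{z_1},\dots,e^{z_r})=\CC(z_1,e^{z_1},\dots,e^{z_r}).$$
By Lemma \ref{Ax}, the $r+1$ functions $z_1,e^{z_1},\dots,e^{z_r}$ are algebraically independent. In particular
$z_1\notin K'$. On the other hand, for $x\in S$,
$$\Big(\sum_jm_{xj}-d\Big)z_1=(a_x-a_{x_1})-\sum_jm_{xj}(z_j-z_1)\in K'.$$
Therefore $\sum_jm_{xj}=d$ for every $x\in S$.

The Laurent polynomial $P\big((e^{v_x(0)}\prod_jY_j^{m_{xj}})_{x\in S}\big)$ vanishes when $Y_j=e^{z_j}$ for all $j$.
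By algebraic independence it vanishes identically. Taking $Y_1=\dots=Y_r=Y$ gives $P(Y^de^{v(0)}|_S)=0$ for all
$Y\neq0$, and the lemma follows.
\end{proof}

We also need Khovanskii's finiteness theorem \cite{Kho}. It states that the common zero set in $\R^n$ of $k$ real
polynomials of degree at most $d$ in $y_1,\dots,y_n,e^{y_1},\dots,e^{y_n}$ has at most $C(n,k,d)$ connected
components. Below, $\Delta+ge^v$ denotes the operator $\xi\mapsto\Delta\xi+ge^v\xi$, which is the differential $dF(v)$.

\begin{proposition}\label{finite}
$(i)$ If $\rho\neq0$, then every zero of $F$ in $\CC^\ell$ is isolated.\\
$(ii)$ For $g=\pm h$, every solution $(v,\rho)\in\CC^\ell\times\CC$ of the system consisting of (\ref{family}) and
$\det(\Delta+ge^v)=0$ is isolated.\\
In both cases the number of real solutions is bounded in terms of $\ell$.
\end{proposition}

\begin{proof}
Through a non-isolated point of a complex analytic set there passes a nonconstant holomorphic disc that lies in the set.
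So it suffices to exclude such discs.

For $(i)$, write $Q=Q_0+\rho Q_1$, and apply Lemma \ref{key} with $\rho(s)\equiv\rho$ and
$$P(y)=\sum_{x\in S}\mu(x)g(x)y_x-\rho.$$
Taking $\lambda=0$ gives $\rho=0$, a contradiction.

For $(ii)$, apply Lemma \ref{key} to $P(y)=\det(\Delta+gy)$. The leading coefficient of the polynomial
$\lambda\mapsto P(\lambda e^{v(0)}|_S)$ is
$$\det(\Delta_{V\setminus S})\prod_{x\in S}g(x)e^{v_x(0)},$$
where $\Delta_{V\setminus S}$ is the principal submatrix of $\Delta$ indexed by $V\setminus S$, and an empty determinant
equals $1$. This submatrix is invertible by the maximum principle, because $G$ is connected and $S\neq\emptyset$.
So the polynomial is not zero, a contradiction.

Each real solution is thus a connected component of the real solution set, and Khovanskii's theorem gives the
last assertion.
\end{proof}

\noindent\emph{Completion of the proof of $(ii)$ of Theorem \ref{thm1}.} For $\rho\neq0$, the first assertion
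follows from (\ref{v}) and Proposition \ref{finite}. For $\rho=0$, equation (\ref{MF}) is $\Delta u=Q$, which has
exactly one solution up to constants.

Let $u$ be a global solution, and let $\omega$ be the set of its limit points in $\Omega$ as $t\to+\infty$. By
Proposition \ref{bounds}$(i)$ and $(iii)$, there is a point $u_\infty\in\omega$. By Lemma \ref{mono}, $J_\rho(u(t))$
decreases to $J_\rho(u_\infty)$.

Let $u(t_n)\to\hat u\in\omega$ with $t_n\to+\infty$. Since $\M$ is bounded near $\hat u$, there is $\delta>0$ such that,
for large $n$, the curves $\phi(u(t_n+\cdot))$ are uniformly Lipschitz on $[0,\delta]$ and stay in a fixed compact subset
of $\phi(\Omega)$. By the Arzel\`a--Ascoli theorem, a subsequence of $u(t_n+\cdot)$ converges uniformly on $[0,\delta]$.
Passing to the limit in the integrated equation, we obtain a solution that starts at $\hat u$ and has constant
energy $J_\rho(u_\infty)$. Lemma \ref{mono} now gives
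$$\M(\hat u)=0,\qquad\int_V\phi(\hat u)d\mu=\int_V\phi(u_0)d\mu .$$
Since $\phi$ is strictly increasing, two different functions with these properties cannot differ by a constant.
Hence $\omega$ is finite.

If $u(t)$ did not converge to $u_\infty$, it would cross every sufficiently small sphere about $u_\infty$ at
arbitrarily large times. Each such sphere would contain a point of $\omega$, which is impossible. \hfill$\Box$

\medskip
\noindent\emph{Completion of the proof of $(iii)$ of Theorem \ref{thm1}.} The first assertion follows from
Theorem \ref{thm1}$(i)$ and Proposition \ref{bounds}$(ii)$. Now let $\rho<0$ and let $h$ change sign. Then
$\p\Omega\neq\emptyset$, and $J_\rho(u)\to-\infty$ as $u$ approaches a point of $\p\Omega$. By Theorem
\ref{thm1}$(ii)$, $J_\rho$ has finitely many critical values, so we can choose $u_0\in\Omega$ with $J_\rho(u_0)$ below
all of them. A global solution starting at $u_0$ would converge to a critical point with energy at most
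$J_\rho(u_0)$. Hence there is no such solution. \hfill$\Box$

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{thm1} shows that $(a)$ implies $(b)$. Suppose that $(a)$ fails. Take two vertices with
$\mu\equiv1$, $w=1$, $\rho=0$ and $Q\equiv0$, and write $u=(u_1,u_2)$. The solutions of (\ref{MF}) are the constants.

If $\phi$ is constant on an interval, then $u_1=u_2=f(t)$ solves (\ref{flow}) for every continuous $f$ with values
in that interval, and $f$ need not converge. Otherwise $\phi(a)>\phi(b)$ for some $a<b$. Let $u_0=(a,b)$. Along any
solution, $D=\phi(u_1)-\phi(u_2)$ satisfies $D'=2(u_2-u_1)$. So $D\geq D(0)>0$ as long as $u_1<u_2$, and this prevents
$u_1$ and $u_2$ from meeting. Hence $D\geq D(0)$ for all time, and $u$ cannot converge to a constant. In both cases
$(b)$ fails.
\end{proof}

\section{Rate of convergence}\label{s5}

In this section $\phi$ is $C^1$ with $\phi'>0$. We use two known results.

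The first is Gabrielov's estimate for Pfaffian intersections \cite{Gab}, applied to the chain
$e^{z_1},\dots,e^{z_\ell}$. Let $F_1,\dots,F_\ell$ be polynomials of degree one in
$z_1,\dots,z_\ell,e^{z_1},\dots,e^{z_\ell}$ that have an isolated common zero in $\CC^\ell$, and let $\mathcal O$ be the ring of
holomorphic germs at that zero. Then its multiplicity satisfies
\begin{equation}\label{gab}
m=\dim_\CC\mathcal O/(F_1,\dots,F_\ell)\leq2^{\ell(\ell-1)/2}(\ell+1)^\ell=N_\ell .
\end{equation}
The second is the Bochnak--{\L}ojasiewicz inequality \cite{BL}. If $f$ is real analytic near $a\in\R^\ell$, then
\begin{equation}\label{bl}
|f(y)-f(a)|\leq C|y-a|\,|\nabla f(y)|\qquad\text{for $y$ near $a$.}
\end{equation}

Let $u_\infty$ solve (\ref{MF}). If $\rho\neq0$, then $v_\infty=v(u_\infty)$ is an isolated complex zero of $F$ by
Proposition \ref{finite}, and we let $m$ be its multiplicity. Thus $m\leq N_\ell$, and $m=1$ exactly when
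$\det(\Delta+ge^{v_\infty})\neq0$. If $\rho=0$, we put $m=1$. We obtain a {\L}ojasiewicz--Simon inequality with an
explicit exponent.

\begin{proposition}\label{LS}
For all $u$ near $u_\infty$,
$$|J_\rho(u)-J_\rho(u_\infty)|^{\frac m{m+1}}\leq C\|\M(u)\| .$$
\end{proposition}

\begin{proof}
Both sides are invariant under adding constants. So we may assume that $\int_Vhe^ud\mu=\int_Vhe^{u_\infty}d\mu$. We
first show that
\begin{equation}\label{dist}
\|u-u_\infty\|^m\leq C\|\M(u)\| .
\end{equation}
If $\rho=0$, then $\M(u)=\Delta(u-u_\infty)$, and the normalization gives $\|u-u_\infty\|\leq\osc(u-u_\infty)$. So
(\ref{dist}) holds. If $\rho\neq0$, then $v(u)-v_\infty=u-u_\infty$. In a local algebra of dimension $m$, the $m$-th
power of the maximal ideal is zero. Hence, for each $x$, the germ $(v(x)-v_\infty(x))^m$ is a combination of the
components of $F$ with holomorphic coefficients. This gives (\ref{dist}).

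By (\ref{dJ}), (\ref{bl}) and (\ref{dist}), we conclude that $|J_\rho(u)-J_\rho(u_\infty)|\leq C\|\M(u)\|^{1+1/m}$.
\end{proof}

\noindent\emph{Completion of the proof of Theorem \ref{thm2}.} Let $\Lambda$ be the set of $\rho\neq0$ for which
(\ref{family}), with $g=(\sgn\rho)h$, has a real solution $v$ with $\det(\Delta+ge^v)=0$. By Proposition
\ref{finite}$(ii)$, the cardinality of $\Lambda$ is bounded in terms of $\ell$. If $\rho\notin\Lambda$, then $m=1$ for every
solution of (\ref{MF}).

The rest is the standard passage from a gradient inequality to a rate; compare \cite{HJ}. By Theorem \ref{thm1},
$u(t)\to u_\infty$, so $\phi'(u)$ lies between two positive constants. Put
$\mathcal E(t)=J_\rho(u(t))-J_\rho(u_\infty)\geq0$. If $\mathcal E$ vanishes at some time, then $u$ is stationary from then on
and there is nothing to prove. Otherwise, for large $t$, Proposition \ref{LS} gives
\begin{equation}\label{E}
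-\mathcal E'=\int_V\frac{\M(u)^2}{\phi'(u)}d\mu\geq c\|\M(u)\|^2\geq c\,\mathcal E^{\frac{2m}{m+1}},
\end{equation}
and also
$$-\big(\mathcal E^{\frac1{m+1}}\big)'\geq c\,\mathcal E^{-\frac m{m+1}}\|\M(u)\|^2\geq c\|\M(u)\|\geq c\|\p_tu\| .$$
Integrating over $[t,+\infty)$, we get $\|u(t)-u_\infty\|\leq C\mathcal E(t)^{1/(m+1)}$. If $m=1$, then (\ref{E}) shows that
$\mathcal E$ decays exponentially. If $m\geq2$, then (\ref{E}) gives $\mathcal E(t)\leq Ct^{-(m+1)/(m-1)}$, and so
$\|u(t)-u_\infty\|\leq Ct^{-1/(m-1)}$. Since $m\leq N_\ell$, both assertions follow. \hfill$\Box$

\section{Slowly converging solutions}\label{s6}

In this section $h\equiv1$, $\nu=n(n-1)/2$ and $1\leq k<\nu$. We first build a graph on which the function
$F(v)=\Delta v-Q+e^v$ has a very degenerate zero. The graph is a star with weak edges between the leaves. The leaves come
in pairs whose contributions cancel to leading order, and the weak edges are then used to prescribe $\nu$ Taylor
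coefficients.

Let $A=\{\pm1,\dots,\pm n\}$, $V=\{0\}\cup A$ and $\mu\equiv1$.

\begin{proposition}\label{degenerate}
There are a connected weighted graph on $V$, a function $Q$, a number $b>0$ and an analytic curve
$r\mapsto\gamma(r)\in\R^V$, defined near $r=0$, with the following properties.\\
$(i)$ $F(\gamma(r))=0$ on $A$, and $F(\gamma(r))(0)=-br^{k+1}+O(r^{k+2})$.\\
$(ii)$ The value of $\gamma(r)$ at the vertex $0$ is an affine function of $r$ with positive slope.\\
$(iii)$ The $A\times A$ block of $L=\Delta+e^{\gamma(0)}$ is invertible.
\end{proposition}

\begin{proof}
We use real parameters $\delta$, $\tau$, $q$ and $\epsilon=(\epsilon_{ij})_{1\leq i<j\leq n}\in\R^\nu$. Join $0$ to each $j\in A$
by an edge of weight $1$. For $1\leq i<j\leq n$, join $i$ to $j$ with weight $\delta(\tau+\epsilon_{ij})$, and join $i$ to $-j$
with weight $\delta\tau$. Put $Q(0)=1+\delta q$, and $Q(j)=1+\delta^2|j|$ for $j\in A$. Then $F=-\nabla\Phi$, where
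$$\Phi(v)=\frac12\int_V|\nabla v|^2d\mu+\int_VQvd\mu-\int_V(e^v-1)d\mu .$$

\textbf{Step 1.} \emph{Rescaling.} Substitute $v(0)=\delta^2s$, and $v(j)=\delta y_j$ for $j\in A$. The terms of order
$\delta^2$ cancel, and $\Phi=\delta^3(qs+H)$ with
$$H=\sum_{j\in A}\Big((|j|-s)y_j-\frac{y_j^3}6\Big)
+\frac12\sum_{1\leq i<j\leq n}\Big((\tau+\epsilon_{ij})(y_i-y_j)^2+\tau(y_i-y_{-j})^2\Big)+\delta\,\mathcal R(s,y,\delta).$$
Here $\mathcal R$ is an entire function. So $H$ is analytic in all its variables, including at $\delta=0$, and it does
not involve $q$. When $(\epsilon,\tau,\delta)=0$ and $s<1$, the system $\p_yH=0$ has the solution
$$y_{\pm i}=\pm X_i(s),\qquad X_i(s)=\sqrt{2(i-s)},\qquad1\leq i\leq n .$$
At this solution $H=0$, and $\p_y^2H=\operatorname{diag}(-y_j)$ is invertible.

\textbf{Step 2.} \emph{The $\nu$ functions $(X_iX_j)''$, $i<j$, are linearly independent.} Suppose that
$\sum c_{ij}X_iX_j$ is an affine function of $s$. Let $\sigma_i$ denote analytic continuation along a loop that encircles
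$s=i$ and no other branch point. It changes the sign of $X_i$, and it fixes the other $X_j$ and all affine functions.
Applying $(1-\sigma_i)(1-\sigma_j)$ gives $4c_{ij}X_iX_j=0$, so $c_{ij}=0$. Since these functions are analytic, their
Wronskian is not identically zero. Fix $s_0<1$ at which it does not vanish.

\textbf{Step 3.} \emph{Choice of the parameters.} By the implicit function theorem, the solution in Step 1 extends to
an analytic solution $y(s;\epsilon,\tau,\delta)$ of $\p_yH=0$ near $(s_0;0)$. Let $\Psi(s;\epsilon,\tau,\delta)$ be the value of $H$
on it. Since $\p_yH=0$, at $(\epsilon,\tau,\delta)=0$ we have
$$\Psi\equiv0,\qquad\p_{\epsilon_{ij}}\Psi=\frac12(X_i-X_j)^2=i+j-2s-X_iX_j,\qquad
\p_\tau\Psi=\sum_{i<j}(X_i^2+X_j^2).$$
The last function is affine in $s$. Now set $\delta=\tau^2$, and consider the $\nu$ equations
$$\p_s^p\Psi(s_0;\epsilon,\tau,\tau^2)=\begin{cases}\tau^2,&p=k+2,\\0,&p\neq k+2,\end{cases}\qquad2\leq p\leq\nu+1 .$$
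They hold at $(\epsilon,\tau)=0$. At that point the $\tau$-derivatives of both sides vanish, and the Jacobian with respect to
$\epsilon$ is minus the Wronskian matrix of Step 2. So the equations have an analytic solution $\epsilon(\tau)=O(\tau^2)$.

Fix a small $\tau>0$. Then all the weights are positive and $\p^2_yH$ is still invertible. Put $q=-\p_s\Psi(s_0)$. Let
$\gamma(r)$ be the function $v$ that corresponds to $s=s_0+r$ and $y=y(s)$. Then $F(\gamma(r))=0$ on $A$. Since
$k+2\leq\nu+1$,
$$F(\gamma(r))(0)=-\delta\big(q+\p_s\Psi(s_0+r)\big)=-\frac{\delta\tau^2}{(k+1)!}r^{k+1}+O(r^{k+2}).$$
This proves $(i)$. Property $(ii)$ holds with slope $\delta^2$. Property $(iii)$ holds because the block in question is
$-\delta\,\p_y^2H$.
\end{proof}

\noindent\emph{Completion of the proof of Theorem \ref{thm3}.} Take the data of Proposition \ref{degenerate}, and set
$u_\infty=\gamma(0)$ and $\xi=\gamma'(0)$. Since $F(u_\infty)=0$, we have $\rho=\int_VQd\mu=\int_Ve^{u_\infty}d\mu>0$. So
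$v(u_\infty)=u_\infty$ in (\ref{v}), and $u_\infty$ solves (\ref{MF}). By $(i)$--$(iii)$, we have $\xi(0)>0$ and the kernel of
$L$ is spanned by $\xi$. Integrating $L\xi=0$ gives $\int_Ve^{u_\infty}\xi d\mu=0$, so $\xi$ is not constant. The differential
of $u\mapsto v(u)$ at $u_\infty$ is
$$dv(f)=f-\frac1\rho\int_Ve^{u_\infty}fd\mu .$$
Hence $dv(\xi)=\xi$, and the kernel of $d\M(u_\infty)=L\circ dv$ is spanned by $1$ and $\xi$.

The heat flow is generated by the smooth vector field $Y(u)=\M(u)/\phi'(u)$. This field is tangent to the hypersurface
$$Z=\Big\{u:\int_V\phi(u)d\mu=\int_V\phi(u_\infty)d\mu\Big\}.$$
By (\ref{dJ}), $dY(u_\infty)$ is self-adjoint with respect to the measure $\phi'(u_\infty)\mu$. On the tangent space of $Z$, its
kernel is spanned by $\zeta=\xi-\text{const}$, where $\int_V\phi'(u_\infty)\zeta d\mu=0$. Its other eigenvalues there are real and
nonzero. By the center manifold theorem \cite{Kelley}, there is a $C^1$ curve in $Z$ through $u_\infty$, with tangent $\zeta$
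at that point, to which $Y$ is everywhere tangent.

By $(ii)$, for $u$ near $u_\infty$ we can write uniquely
$$v(u)=\gamma(r)+z,\qquad z(0)=0,$$
where $r$ and $z$ are smooth functions of $u$. Since $dv(\zeta)=\xi$, we have $dr(\zeta)=1$. So $r$ is a coordinate on the center
curve. Write that curve as $U(r)$, so that $U'(r)=\zeta+o(1)$ as $r\to0$. Define $a(r)$ by $Y(U(r))=a(r)U'(r)$. The identity
$\phi'(u)Y(u)=F(v(u))$ becomes
\begin{equation}\label{center}
a(r)\big(\phi'(u_\infty)\zeta+o(1)\big)=F(\gamma(r))+Lz+o(\|z\|).
\end{equation}
Restricting (\ref{center}) to $A$ and using $(i)$ and $(iii)$, we find $\|z\|\leq C|a(r)|$. Now multiply (\ref{center}) by $\xi$
and integrate over $V$. Since $L$ is symmetric and $L\xi=0$, we obtain
$$a(r)\Big(\int_V\phi'(u_\infty)\zeta^2d\mu+o(1)\Big)=-b\,\xi(0)\,r^{k+1}(1+o(1)).$$
Thus, on the center curve, the flow is $r'=-(\kappa+o(1))r^{k+1}$ for some $\kappa>0$. If $r(0)>0$ is small, then $r(t)$
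decreases to $0$ and $(r^{-k})'\to k\kappa$. The corresponding solution $u(t)=U(r(t))$ is global, and
$$\lim_{t\to+\infty}t^{1/k}\|u(t)-u_\infty\|=(k\kappa)^{-1/k}\|\zeta\|\in(0,+\infty).$$
This proves Theorem \ref{thm3}. \hfill$\Box$

\end{document}
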